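\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{exmp}{Running Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\intercal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Efficiency Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Dimitriadis, Fissler and Ziegel showed that M-estimators for two quantiles, and for the pair (Value at Risk, Expected Shortfall), reach the Z-estimation efficiency bound only under restrictive conditions.
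We derive both theorems from one matrix relation, $CU=UM$.
Here $U$ is the model gradient, $C$ is deterministic, and $M$ is an explicit $2\times2$ matrix.
The relation forces the diagonals of $M$ and $M^{-1}$ to be constant, and for equal gradients it holds precisely when $M$ is constant.
The conditions for efficiency can then be read off the entries.
The proof is self-contained and covers any number of quantiles.
It also shows that a constant in the original conditions for Expected Shortfall must be allowed to depend on the covariates.
\end{abstract}

\section{Introduction}

A regression model often describes several features of a conditional distribution at once.
Two quantiles delimit a prediction interval, and a risk manager reports the Value at Risk (VaR) together with the Expected Shortfall (ES).
The parameters of such a model can be estimated by minimizing a loss (M-estimation) or by solving moment equations (Z-estimation).
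For these two functionals, consistent losses are scarce \citep{FZ2016}, so one may ask whether any of them is as efficient as the best moment equations.

\citet{DFZ2020}, henceforth DFZ, showed that the answer is often negative and called this the \emph{efficiency gap}.
Their Theorem~4.1 identifies all efficient instruments.
Their main results, Theorems~5.1 and~5.2, determine when an M-estimator is efficient for two quantiles and for (VaR, ES).
\citet{Li2026} use the latter theorem to assess weighted ES regressions, and \citet{Cai2026} compare a two-step estimator with the same class of M-estimators.
For the gain from pooling quantile levels, see also \citet{Chen2017}.
We know of no proof of the two theorems other than the original one.

In this article, we give a shorter proof, which treats both functionals at once.
We write efficiency as $CU=UM$ and observe that the same relation then holds for $C^{-1}$ and $M^{-1}$.
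This is what disposes of the harder case (VaR, ES): the three necessary conditions of DFZ come directly from the entries $M_{11}$, $M_{22}$ and $(M^{-1})_{22}$.
The original proof multiplies off-diagonal block equations, eliminates auxiliary constants and integrates a second derivative.
For sufficiency, it constructs a matrix $C$ for each functional, whose determinant must be checked.
None of these steps is needed here, nor are its Cholesky factorization, rank inequality and count of eigenvalue multiplicities.

Several ingredients are not ours.
The variance identity behind Theorem~\ref{thm:Z}, which DFZ use as well, belongs to the classical theory of optimal instruments and estimating functions \citep{Hansen1985,Chamberlain1987,GH1987,Newey1993}.
The idea of viewing model gradients as eigenvectors of a deterministic matrix is due to DFZ.
We implement it with the textbook argument that a projective map fixing a projective frame is the identity.
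Finally, $CU=UM$ is an analogue of the invariant subspace criterion of \citet{Kruskal1968} for the efficiency of least squares; compare \citet{Zellner1962} and \citet{Qian2008} on seemingly unrelated regressions.

Two details of the original statements need amending.
The conditions can only be necessary where the model gradient is non-zero.
Moreover, the ``only if'' half of Theorem~5.2(A) of DFZ is false if its constants $c_{5,t}$ are deterministic.
Remark~\ref{rem:five} proves it with $c_{5,t}$ depending on the covariates, and Remark~\ref{rem:counter} gives the counterexample.

Sections~\ref{sec:setting} and~\ref{sec:losses} describe the estimators and losses.
Section~\ref{sec:efficient} states the general criterion, and Section~\ref{sec:models} applies it to the two functionals.
Our three theorems carry the same numbers as their counterparts in DFZ, and the proofs are collected in Appendix~\ref{app:proofs}.

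\section{M- and Z-estimation}\label{sec:setting}

We adopt the setting of DFZ.
Let $(Y_t,X_t)_{t\in\mathbb N}$ be a time series of responses and covariates, not necessarily stationary.
Write $F_t$, $\E_t$ and $\Var_t$ for the distribution function, expectation and variance given $X_t$.
An $\R^k$-valued functional $\Gamma$ is modelled by $m(X_t,\theta)$, which is differentiable in $\theta\in\Theta\subseteq\R^q$.

\begin{ass}\label{ass:1}
There is a unique $\theta_0$, interior to $\Theta$, with $m(X_t,\theta_0)=\Gamma(F_t)$ for all $t$.
\end{ass}

Let $\varphi$ be a strict identification function for $\Gamma$, so that $\E_t[\varphi(Y_t,\xi)]\in\R^k$ vanishes exactly at $\xi=\Gamma(F_t)$.
A Z-estimator sets the sample mean of $A_t(X_t,\theta)\varphi(Y_t,m(X_t,\theta))$ to zero, where the instruments $A_t$ are $q\times k$ matrices.
An M-estimator minimizes the sample mean of losses $\rho_t(Y_t,m(X_t,\theta))$.

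From now on, we evaluate everything at $\theta_0$, fix the sample size $T$, and drop the index $t$ where possible.
An identity between random quantities is meant almost surely for each $t\le T$.
A quantity is \emph{constant} if it equals a single deterministic value for all $t\le T$, and $a\propto b$ means that $a/b$ is a positive constant.
We put $\Eb[B]=T^{-1}\sum_{t=1}^T\E[B_t]$.

Let $S=\E_t[\varphi\varphi^\tr]$, and let $D$ be the $k\times q$ Jacobian of $\theta\mapsto\E_t[\varphi(Y_t,m(X_t,\theta))]$.
Define
\[
\Sigma=\Eb[ASA^\tr],\qquad \Delta=\Eb[AD],\qquad
V=\Delta^{-1}\Sigma(\Delta^{-1})^\tr,\qquad \Lambda=\Eb[D^\tr S^{-1}D].
\]

\begin{ass}\label{ass:2}
These expectations are finite, and $S$, $\Delta$ and $\Lambda$ are invertible.
The moment functions are serially uncorrelated, and $\Sigma^{-1/2}\Delta\sqrt T(\widehat\theta_T-\theta_0)$ is asymptotically standard normal.
For an M-estimator, this holds with the instruments determined by $\nabla_\theta\E_t[\rho_t]=A_t\,\E_t[\varphi]$.
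\end{ass}

These are the standing conditions of DFZ; see \citet[Sections~3 and~7]{NM1994} for primitive ones.
They make $V$ the covariance matrix to be studied.

We say that an estimator \emph{attains the bound} if $V=\Lambda^{-1}$.
This equality at finite $T$ is also the notion used in the proofs of DFZ.
Equality of the limits alone could not imply conditions at every date, because changing one loss $\rho_t$ does not affect a limit.
If the data and losses are stationary, the two notions agree.

\section{Consistent loss and identification functions}\label{sec:losses}

Let $m_i$ be the $i$-th component of $m(X_t,\theta_0)$, and let $U$ be the $q\times k$ matrix with columns $\nabla_\theta m_i$.
Besides the value of $S$, we need only one property of the losses: there are positive random scalars $w_i$ and $d_i$ such that
\begin{equation}\label{eq:structure}
A=U\diag(w_1,\dots,w_k),\qquad D^\tr=U\diag(d_1,\dots,d_k).
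\end{equation}
In both examples below, this follows from the chain rule and the formula
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial\xi}\,\E_t\big[\one_{\{Y_t\le\xi\}}\big(g(\xi)-g(Y_t)\big)\big]=g'(\xi)F_t(\xi),
\end{equation}
which is valid where $g$ is differentiable and $F_t$ is continuous.
We omit terms of a loss that depend on $y$ alone.

\begin{exmp}\label{ex:Q}
For the quantiles at levels $0<\alpha_1<\dots<\alpha_k<1$, take
\[
\varphi_i(y,\xi)=\one_{\{y\le\xi_i\}}-\alpha_i,\qquad
\rho_t(y,\xi)=\sum_{i=1}^k\varphi_i(y,\xi)\big(g_{i,t}(\xi_i)-g_{i,t}(y)\big),
\]
with $g_{i,t}'>0$.
Suppose that $F_t$ has a derivative $f_i>0$ at $m_i$.
Since $\E_t[\varphi_i]=F_t(\xi_i)-\alpha_i$, formula \eqref{eq:derivative} gives \eqref{eq:structure} with
\[
w_i=g_{i,t}'(m_i),\qquad d_i=f_i.
\]
The entries $S_{ij}=\min(\alpha_i,\alpha_j)-\alpha_i\alpha_j$ are positive constants.
\end{exmp}

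\begin{exmp}\label{ex:ES}
For (VaR, ES) at level $\alpha\in(0,1)$, take
\begin{gather*}
\varphi_1(y,\xi)=\one_{\{y\le\xi_1\}}-\alpha,\qquad
\varphi_2(y,\xi)=\xi_2-\xi_1+\alpha^{-1}(\xi_1-y)\one_{\{y\le\xi_1\}},\\
\rho_t(y,\xi)=\varphi_1(y,\xi)\,g_t(\xi_1)-\one_{\{y\le\xi_1\}}g_t(y)+\phi_t'(\xi_2)\,\varphi_2(y,\xi)-\phi_t(\xi_2),
\end{gather*}
with $g_t'(\xi_1)+\phi_t'(\xi_2)/\alpha>0$ and $\phi_t''>0$.
Suppose that $F_t$ has a derivative $f>0$ at $m_1$.
By \eqref{eq:derivative}, the derivative of $\E_t[\varphi_2]$ in $\xi_1$ is $\E_t[\varphi_1]/\alpha$, which vanishes at the true value.
Hence \eqref{eq:structure} holds with
\[
w_1=g_t'(m_1)+\phi_t'(m_2)/\alpha,\qquad w_2=\phi_t''(m_2),\qquad d_1=f,\qquad d_2=1.
\]
Put $\delta=m_1-m_2>0$ and $v=\Var_t(Y_t\mid Y_t\le m_1)>0$.
At the true value,
\[
\varphi_2=(\delta/\alpha)\,\varphi_1+\alpha^{-1}(m_2-Y_t)\one_{\{Y_t\le m_1\}}.
\]
The last term has conditional mean zero and variance $v/\alpha$, and it is conditionally uncorrelated with $\varphi_1$.
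Therefore
\begin{equation}\label{eq:S}
S=\begin{pmatrix}\alpha(1-\alpha)&(1-\alpha)\delta\\ (1-\alpha)\delta&\big(v+(1-\alpha)\delta^2\big)/\alpha\end{pmatrix},
\qquad \det S=(1-\alpha)v.
\end{equation}
\end{exmp}

DFZ impose additional richness assumptions, under which these losses yield all consistent M-estimators \citep{FZ2016,DFZ2022}.
That fact explains why the two classes matter, but our proofs use neither it nor those assumptions.

\section{Efficient Semiparametric Estimation}\label{sec:efficient}

We begin with the efficient instruments.
The following statement contains all three parts of Theorem~4.1 of DFZ.

\begin{theorem}\label{thm:Z}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the matrix $V-\Lambda^{-1}$ is positive semi-definite.
It is zero if and only if $A=CD^\tr S^{-1}$ for a deterministic matrix $C$ that does not depend on $t$.
Any such $C$ is invertible.
\end{theorem}

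For M-estimators, we add two conditions on the model.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1}
The parameter splits as $\theta=(\theta^1,\dots,\theta^k)$ with $\theta^i\in\R^{q_i}$, and the $i$-th model component depends only on $\theta^i$.
Thus $U$ is block diagonal, with blocks $u_i=\nabla_{\theta^i}m_i\in\R^{q_i}$.
\item\label{M2}
For each $i$ and on every event of probability one, the gradient $u_i$ at $t=1$ takes $q_i+1$ distinct values, any $q_i$ of which are linearly independent.
\end{enumerate}
These are the conditions (DQ1), (DQ2) and (QES1), (QES2) of DFZ, except that they require \ref{M2} at every date.
Their third condition is the positivity assumed in the Running Examples.

The central object is the invertible $k\times k$ matrix
\begin{equation}\label{eq:M}
M=\diag(w)\,S\,\diag(d)^{-1},\qquad\text{that is,}\qquad M_{ij}=w_iS_{ij}/d_j.
\end{equation}

\begin{proposition}\label{prop:M}
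Let Assumptions~\ref{ass:1} and~\ref{ass:2}, \eqref{eq:structure}, \ref{M1} and \ref{M2} hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $u_1=\dots=u_k=u$, the bound is attained if and only if $M$ is constant on $\{u\ne0\}$.
\item For arbitrary gradients, attaining the bound forces $M_{ii}$ and $(M^{-1})_{ii}$ to be constant on $\{u_i\ne0\}$, for each $i$.
\end{enumerate}
\end{proposition}

Part (B) makes two demands on the same weight.
The first, $w_i\propto d_i/S_{ii}$, gives the best weight when the $i$-th equation is used alone.
The second, $w_i\propto d_i(S^{-1})_{ii}$, gives the weight of $u_i\varphi_i$ in the efficient moment function for $\theta^i$.
For $k=2$, they are compatible only if the squared conditional correlation of $\varphi_1$ and $\varphi_2$ is constant.

\begin{rem}
The restriction to $\{u_i\ne0\}$ is void if the gradients never vanish, for instance in models with intercepts.
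DFZ leave it implicit.
It cannot be dropped in general, since $w_i$ does not enter $A$ where $u_i=0$.
Note also that the constants in Proposition~\ref{prop:M} are determined at $t=1$.
If the bound is attained for every $T$, the same constants therefore serve for all $t\in\mathbb N$, which is how DFZ phrase their conditions.
\end{rem}

\section{Models for Vector-Valued Functionals}\label{sec:models}

\subsection{Models for Several Quantiles}

The case $k=2$ of the next result is Theorem~5.1 of DFZ.

\begin{theorem}\label{thm:Q}
Consider the M-estimator of Running Example~\ref{ex:Q} under Assumptions~\ref{ass:1} and~\ref{ass:2}, \ref{M1} and \ref{M2}.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $u_1=\dots=u_k=u$, the bound is attained if and only if, on $\{u\ne0\}$,
\[
f_1\propto\dots\propto f_k\qquad\text{and}\qquad g_{i,t}'(m_i)\propto f_i\quad\text{for all }i.
\]
\item For arbitrary gradients, the bound is attained only if $g_{i,t}'(m_i)\propto f_i$ on $\{u_i\ne0\}$ for all $i$.
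\end{enumerate}
\end{theorem}

The first condition in (A) does not involve the loss.
When the ratio of two densities varies with the covariates or over time, every estimator in the class misses the bound.
This is the efficiency gap.

\subsection{Joint Quantile and ES Models}

Here, efficiency is governed by the four conditions
\begin{align}
v&\propto\delta^2,\label{eq:a}\\
f&\propto1/\delta,\label{eq:b}\\
\phi_t''(m_2)&\propto1/v,\label{eq:c}\\
g_t'(m_1)+\phi_t'(m_2)/\alpha&\propto f.\label{eq:d}
\end{align}

\begin{theorem}\label{thm:ES}
Consider the M-estimator of Running Example~\ref{ex:ES} under Assumptions~\ref{ass:1} and~\ref{ass:2}, \ref{M1} and \ref{M2}.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $u_1=u_2=u$, the bound is attained if and only if \eqref{eq:a}--\eqref{eq:d} hold on $\{u\ne0\}$.
\item For arbitrary gradients, the bound is attained only if \eqref{eq:a} and \eqref{eq:c} hold on $\{u_2\ne0\}$ and \eqref{eq:d} holds on $\{u_1\ne0\}$.
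\end{enumerate}
\end{theorem}

Conditions \eqref{eq:a} and \eqref{eq:b} concern the data alone, so a failure of either produces a gap in the setting of (A).
Part (B) is Theorem~5.2(B) of DFZ.
The following remarks compare the two versions of part (A).

\begin{rem}\label{rem:five}
DFZ list five conditions.
The first three are \eqref{eq:a}--\eqref{eq:c}, with constants $c_1=v/\delta^2$, $c_2=f\delta$ and $c_3=w_2v$.
In place of \eqref{eq:d}, they require
\begin{equation}\label{eq:five}
g_t'(m_1)=c_4f+c_{5,t},\qquad \phi_t'(m_2)=\frac{c_3}{c_1c_2}f-\alpha c_{5,t}.
\end{equation}
Adding $1/\alpha$ times the second equation to the first gives \eqref{eq:d}, so their conditions are sufficient.
Conversely, suppose that \eqref{eq:a}--\eqref{eq:d} hold.
The second equation in \eqref{eq:five} then amounts to
\begin{equation}\label{eq:c5}
\alpha c_{5,t}=\delta\,\phi_t''(m_2)-\phi_t'(m_2).
\end{equation}
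With this choice, the first holds for the constant $c_4=w_1/f-c_3/(\alpha c_1c_2)$.
Thus the five conditions are necessary and sufficient, provided that $c_{5,t}$ may depend on $X_t$.
\end{rem}

\begin{rem}\label{rem:counter}
DFZ take $c_{5,t}$ to be a real number, and necessity then fails.
Let $Y_t=X_t\varepsilon_t$, with all $X_t$ uniform on $[1,2]$, all $\varepsilon_t$ standard normal, and all of them independent.
For $\alpha<1/2$, let $s<z<0$ be the ES and the quantile of $\varepsilon_t$.
Take $m(X_t,\theta)=X_t\theta$ on $\Theta=\{\theta\in\R^2:\theta^2<\min(\theta^1,0)\}$, so that $u_1=u_2=X_t$ and \ref{M1}, \ref{M2} hold.
Use the loss of \citet{Patton2019}, given by $g_t=0$ and $\phi_t(\xi)=-\log(-\xi)$.
The estimator is then the empirical (VaR, ES) of the ratios $Y_t/X_t$, which is asymptotically normal \citep{ZH2016}.
We have
\[
\delta\propto X_t,\qquad v\propto X_t^2,\qquad f\propto X_t^{-1},\qquad w_1\propto X_t^{-1},\qquad w_2\propto X_t^{-2},
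\]
so the bound is attained by Theorem~\ref{thm:ES}.
Yet \eqref{eq:c5} gives $\alpha c_{5,t}=z/(s^2X_t)$, which is random.
The original proof obtains a deterministic $c_{5,t}$ by integrating $\phi_t''(m_2)\propto(m_1-m_2)^{-2}$ in $m_2$ with $m_1$ held fixed, although the two move together.
\end{rem}

\section{Conclusion}

For both functionals, the efficiency gap is decided by the matrix $M$ in \eqref{eq:M}.
A loss can only rescale the rows of $M$, whereas efficiency with equal gradients requires all its entries to be constant.
The same test applies to any other functional whose losses satisfy \eqref{eq:structure}, once $w$, $d$ and $S$ have been computed.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Put $A_*=D^\tr S^{-1}$ and $R=\Delta^{-1}A-\Lambda^{-1}A_*$.
Since $\Eb[ASA_*^\tr]=\Delta$ and $\Eb[A_*SA_*^\tr]=\Lambda$,
\[
\Eb[RSR^\tr]=V-\Lambda^{-1}-\Lambda^{-1}+\Lambda^{-1}=V-\Lambda^{-1}.
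\]
As $S$ is positive definite, the left side is positive semi-definite and vanishes if and only if $R=0$.
If $R=0$, then $A=CA_*$ with $C=\Delta\Lambda^{-1}$.
Conversely, $A=CA_*$ gives $\Delta=\Eb[CA_*D]=C\Lambda$, so $C$ is invertible and $R=0$.
\end{proof}

\begin{lemma}\label{lem:frame}
Assume \ref{M2}. If $Bu_i=\lambda u_i$ for a deterministic matrix $B$ and a random scalar $\lambda$, then $\lambda$ is constant on $\{u_i\ne0\}$.
\end{lemma}

\begin{proof}
By \ref{M2}, there are vectors $x_0,\dots,x_{q_i}$ with $Bx_j=\lambda_jx_j$, any $q_i$ of which form a basis.
Write $x_0=\sum_{j\ge1}a_jx_j$.
No $a_j$ is zero, as otherwise $q_i$ of the vectors would be dependent.
Applying $B-\lambda_0I$ gives $\sum_{j\ge1}a_j(\lambda_j-\lambda_0)x_j=0$, so every $\lambda_j$ equals $\lambda_0$.
Hence $B=\lambda_0I$, and $(\lambda-\lambda_0)u_i=0$ at every date.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
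By Theorem~\ref{thm:Z}, the bound is attained if and only if $CD^\tr=AS$ for a deterministic $C$, which is then invertible.
By \eqref{eq:structure}, this equation reads
\begin{equation}\label{eq:key}
CU=UM,\qquad\text{or in blocks,}\qquad C_{ij}u_j=M_{ij}u_i\quad\text{for all }i,j.
\end{equation}
It implies $C^{-1}U=UM^{-1}$.
Lemma~\ref{lem:frame}, applied to the diagonal blocks of these two relations, proves (B).
If all $u_i$ equal $u$, the lemma applies to every block of \eqref{eq:key}, so $M$ is constant on $\{u\ne0\}$.
Conversely, if $M=M^0$ on $\{u\ne0\}$ for a deterministic $M^0$, then $C_{ij}=M^0_{ij}I$ solves \eqref{eq:key}.
This proves (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Here $M_{ij}$ is a positive constant times $w_i/f_j$.
So $M_{ii}$ is constant if and only if $w_i\propto f_i$, and $M$ is constant if and only if, in addition, $f_1\propto\dots\propto f_k$.
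Now apply Proposition~\ref{prop:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
By \eqref{eq:S} and \eqref{eq:M},
\[
M=\begin{pmatrix}
\alpha(1-\alpha)\,w_1/f&(1-\alpha)\,w_1\delta\\[2pt]
(1-\alpha)\,w_2\delta/f&\big(w_2v+(1-\alpha)\,w_2\delta^2\big)/\alpha
\end{pmatrix},
\qquad (M^{-1})_{22}=\frac{\alpha}{w_2v}.
\]
We apply Proposition~\ref{prop:M}, working on the events named there.
Constancy of $M_{11}$ is \eqref{eq:d}, and constancy of $(M^{-1})_{22}$ is \eqref{eq:c}.
Given \eqref{eq:c}, constancy of $M_{22}$ says that $w_2\delta^2$ is constant, which is \eqref{eq:a}.
This proves (B).

If all of $M$ is constant, then so is $M_{12}/M_{11}=f\delta/\alpha$, which adds \eqref{eq:b}.
Conversely, \eqref{eq:a}--\eqref{eq:d} make the diagonal of $M$ constant, as well as $w_1\delta=(w_1/f)(f\delta)$ and $w_2\delta/f=w_2\delta^2/(f\delta)$.
So $M$ is constant, which proves (A).
\end{proof}

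\begin{thebibliography}{99}
\small

\bibitem[Cai et~al.(2026)]{Cai2026}
Cai, P., Tan, K.~M., and He, X. (2026).
Estimation and inference for the joint autoregressive quantile-expected shortfall model. arXiv:2610.25730.

\bibitem[Chamberlain(1987)]{Chamberlain1987}
Chamberlain, G. (1987).
Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics}, 34:305--334.

\bibitem[Chen et~al.(2017)]{Chen2017}
Chen, K., Lin, Y., Wang, Z., and Ying, Z. (2017).
Nearly semiparametric efficient estimation of quantile regression. arXiv:1705.09599.

\bibitem[Dimitriadis et~al.(2020)]{DFZ2020}
Dimitriadis, T., Fissler, T., and Ziegel, J. (2020).
The efficiency gap. arXiv:2010.14146. Theorem numbers refer to the revised version.

\bibitem[Dimitriadis et~al.(2022)]{DFZ2022}
Dimitriadis, T., Fissler, T., and Ziegel, J. (2022).
Characterizing M-estimators. arXiv:2208.08108.

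\bibitem[Fissler and Ziegel(2016)]{FZ2016}
Fissler, T. and Ziegel, J.~F. (2016).
Higher order elicitability and Osband's principle. \emph{Annals of Statistics}, 44:1680--1707.

\bibitem[Godambe and Heyde(1987)]{GH1987}
Godambe, V.~P. and Heyde, C.~C. (1987).
Quasi-likelihood and optimal estimation. \emph{International Statistical Review}, 55:231--244.

\bibitem[Hansen(1985)]{Hansen1985}
Hansen, L.~P. (1985).
A method for calculating bounds on the asymptotic covariance matrices of generalized method of moments estimators. \emph{Journal of Econometrics}, 30:203--238.

\bibitem[Kruskal(1968)]{Kruskal1968}
Kruskal, W. (1968).
When are Gauss--Markov and least squares estimators identical? A coordinate-free approach. \emph{Annals of Mathematical Statistics}, 39:70--75.

\bibitem[Li et~al.(2026)]{Li2026}
Li, Y., Zhang, S., and He, X. (2026).
Expected shortfall regression via optimization. arXiv:2602.18865.

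\bibitem[Newey(1993)]{Newey1993}
Newey, W.~K. (1993).
Efficient estimation of models with conditional moment restrictions. In \emph{Handbook of Statistics}, volume~11, pages 419--454.

\bibitem[Newey and McFadden(1994)]{NM1994}
Newey, W.~K. and McFadden, D. (1994).
Large sample estimation and hypothesis testing. In \emph{Handbook of Econometrics}, volume~4, pages 2111--2245.

\bibitem[Patton et~al.(2019)]{Patton2019}
Patton, A.~J., Ziegel, J.~F., and Chen, R. (2019).
Dynamic semiparametric models for expected shortfall (and Value-at-Risk). \emph{Journal of Econometrics}, 211:388--413.

\bibitem[Qian(2008)]{Qian2008}
Qian, H. (2008).
Redundancy of moment conditions and the efficiency of OLS in SUR models. \emph{Econometric Theory}, 24.

\bibitem[Zellner(1962)]{Zellner1962}
Zellner, A. (1962).
An efficient method of estimating seemingly unrelated regressions and tests for aggregation bias. \emph{Journal of the American Statistical Association}, 57:348--368.

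\bibitem[Zwingmann and Holzmann(2016)]{ZH2016}
Zwingmann, T. and Holzmann, H. (2016).
Asymptotics for the expected shortfall. arXiv:1611.07222.

\end{thebibliography}

\end{document}
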